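\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}

\begin{document}
\title{On the spectral type of Laplace type operators on the Schreier graphs of the Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
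\maketitle

\section{Introduction}
The action of the Thompson group $F$ on the unit interval gives an uncountable family of Schreier graphs $\Gamma_x$, $x\in(0,1)$. Interest in them came from the amenability problem for $F$, a negative solution of which was recently announced in \cite{OAI}. Savchuk \cite{Sav} described these graphs. Each consists of an exponentially growing tree-like part with infinitely many rays attached, and its shape depends on the binary digits of $x$.

Every self-adjoint element $m$ of the group algebra $\CC[F]$ defines a Laplace type operator $H_{m,x}$ on $l^2(\Gamma_x)$. Dudko and Grigorchuk \cite{DG} studied the case $m=\alpha(a+a^{-1})+\beta(b+b^{-1})$, where $a,b$ are the standard generators and $\alpha,\beta\in\RR\setminus\{0\}$. Their main theorem describes the spectral measure of the vertex $1/2$ in terms of a cubic equation. It says that this measure is absolutely continuous, that its support is a finite union of intervals, and that its density is continuous and piecewise analytic. For $\alpha\beta>0$ they also found the spectrum of $H_{m,x}$ as a set. One spectral measure does not determine the spectral type of an operator, so these results leave the type open even for $x=1/2$.

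In this article we treat all self-adjoint $m\in\CC[F]$ and all points $x$, and we describe $H_{m,x}$ up to unitary equivalence (Theorem \ref{ThMain}). There are finitely many bands of Lebesgue spectrum of infinite multiplicity, finitely many eigenvalues, and no singular continuous spectrum. Outside finitely many rational orbits, the operators $H_{m,x}$ with a given $m$ are all unitarily equivalent. This follows from a statement about arbitrary irreducible representations of the Cuntz algebra (Theorem \ref{ThCuntz}), which also covers Koopman representations. We then show that the spectral measure of any vertex is supported on finitely many intervals and points and has a piecewise continuous density (Theorem \ref{ThKesten}). The density is piecewise analytic for all rational and almost all irrational $x$, but in general not for every $x$ (Proposition \ref{PropRough}). For the family of \cite{DG} we find the spectrum and all eigenvalues, for all signs of the weights and all $x$. There are at most two bands, and we determine when the gap opens (Theorem \ref{ThTwo}).

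Several earlier results are related to ours. Aiello and Jones \cite{AJ} proved absolute continuity, up to finitely many eigenvalues, for single elements of $F$ in representations coming from planar algebras. Keller, Lenz and Warzel \cite{KLW} obtained finitely many absolutely continuous bands for a class of trees of finite cone type, and Avni, Breuer and Simon \cite{ABS} excluded singular continuous spectrum for periodic Jacobi matrices on trees. The last two papers use finite systems of polynomial equations for Green's functions, as do \cite{Lal,Woe} for random walks. This method applies to rational $x$, and we use it in Subsection \ref{SubsecCones}; see \cite{BDPR} for the context-free structure of the dyadic graph. For irrational $x$ the Green's function involves the whole non-periodic sequence of digits, and a different argument is needed.

We use the embedding of $F$ into the Cuntz algebra due to Birget \cite{Bir} and Nekrashevych \cite{Nek}. This algebra is simple, which already explains why the spectrum as a set does not depend on $x$. The spectral type, however, can change with the representation. We encode eigenvectors by finite Gram matrices, in the manner of Helton, McCullough and Putinar \cite{HMP}. The main step is to show that the linear relations satisfied by eigenvectors persist on the singular continuous subspace. For this we alternate facial reduction for semidefinite systems \cite{BW,Stu} with an estimate from Kato's theory of smooth operators \cite{Kato}. The resulting relations are incompatible with irreducibility.

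Section \ref{SecPrelim} contains the definitions and the statements. Eigenvalues are treated in Section \ref{SecEigen} and the singular continuous spectrum in Section \ref{SecSC}. In Section \ref{SecAC} we describe the absolutely continuous part and prove Theorems \ref{ThMain} and \ref{ThCuntz}. Section \ref{SecKesten} deals with spectral measures of vertices, and Section \ref{SecTwo} with the two-parameter family.

\section{Preliminaries and the main results}\label{SecPrelim}
\subsection{Laplace type operators and Kesten measures.}
An element $m\in\CC[F]$ is self-adjoint if $m(g^{-1})=\overline{m(g)}$ for all $g$. For $x\in(0,1)$ it defines a self-adjoint operator on $l^2(Fx)$,
$$(H_{m,x}f)(y)=\sum_g m(g)f(g^{-1}y).$$
The Kesten measure $\mu_{m,x}$ is the spectral measure of $H_{m,x}$ at the vector $\delta_x$. We write $\sigma(\cdot)$ for the spectrum, $\cong$ for unitary equivalence and $\mathbb H_\pm$ for the open upper and lower half-planes. Scalar products are linear in the first argument.

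Let $\Sigma$ be a finite union of nondegenerate compact intervals and let $\Lambda\subset\RR$ be finite; either may be empty. Consider multiplication by the variable in $L^2$ of the sum of the Lebesgue measure on $\Sigma$ and the counting measure on $\Lambda$. We denote by $\mathbf M_{\Sigma,\Lambda}$ the direct sum of a countably infinite number of copies of this operator.

\subsection{The group $F$ and the Cuntz algebra.}\label{SubsecCuntz}
We identify $x\in(0,1)$ with its binary expansion not ending in $1^\infty$. Each $g\in F$ acts by finitely many prefix replacements $v_jt\mapsto u_jt$. The generators are
$$a:\ 0t\mapsto00t,\ \ 10t\mapsto01t,\ \ 11t\mapsto1t;\qquad b:\ 0t\mapsto0t,\ \ 1t\mapsto1a(t).$$
If each of two words $u,v$ contains both letters, then some element of $F$ sends $vt$ to $ut$ for all $t$ (see \cite{CFP}). Let $[x]$ be the set of sequences obtained from $x$ by replacing a prefix with an arbitrary word. Then $Fx=[x]\setminus\{0^\infty\}$.

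The Cuntz algebra $\cO$ is the $C^*$-algebra generated by isometries $S_0,S_1$ with $S_0S_0^*+S_1S_1^*=1$. It is simple \cite{Cun}. Hence its representations, always assumed unital, preserve spectra and contain no nonzero compact operators. We often omit the representation from the notation. Put $S_w=S_{w_1}\cdots S_{w_k}$ for a word $w$ of length $|w|=k$, and let $\cL$ be the $*$-algebra spanned by the elements $S_uS_v^*$. The map $g\mapsto\sum_jS_{u_j}S_{v_j}^*$ extends to a $*$-homomorphism $\CC[F]\to\cL$. We use the same letter for an element and its image.

For a binary sequence $x$ let $\rho_x$ be the representation of $\cO$ on $l^2([x])$ given by $S_i\delta_y=\delta_{iy}$. It is irreducible: an operator commuting with all projections $S_wS_w^*$ is diagonal, and a diagonal operator commuting with $S_0,S_1$ is scalar. For non-dyadic $x$ we have $\rho_x(m)=H_{m,x}$. For dyadic $x$ the operator $\rho_x(m)$ has in addition the one-dimensional summand $\CC\delta_{0^\infty}$.

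A linear subspace in a representation of $\cO$ is \emph{co-invariant} if it is invariant under $S_0^*$ and $S_1^*$. Each product $S_v^*S_u$ is zero or has the form $S_w$ or $S_w^*$. Therefore orthogonal co-invariant subspaces generate orthogonal subrepresentations. In particular, \emph{in an irreducible representation two nonzero co-invariant subspaces are never orthogonal}.

\subsection{Main results.}
\begin{Th}\label{ThMain}
Let $m\in\CC[F]$ be self-adjoint. There are a finite union $\Sigma$ of nondegenerate compact intervals and a finite set $\Lambda$ such that for every $x\in(0,1)$
\begin{equation}\label{EqMain}
\sigma(H_{m,x})=\Sigma\cup\Lambda,\qquad H_{m,x}\cong\mathbf M_{\Sigma,\Lambda}\oplus\mathbf K_x,
\end{equation}
where $\mathbf K_x$ acts on a finite-dimensional space. The summand $\mathbf K_x$ is absent for all $x$ outside finitely many orbits of rational points.

The description \eqref{EqMain}, with the same $\Sigma$ and $\Lambda$, also holds for $\kappa(m)$, where $\kappa$ is the Koopman representation of any ergodic quasi-invariant probability measure on $(0,1)$.
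\end{Th}
\noindent This is a consequence of the following statement.
\begin{Th}\label{ThCuntz}
For every self-adjoint $T\in\cL$ there are $\Sigma,\Lambda$ as above such that $\sigma(T)=\Sigma\cup\Lambda$ and, for every irreducible representation $\rho$ of $\cO$,
$$\rho(T)\cong\mathbf M_{\Sigma,\Lambda}\oplus\mathbf K_\rho.$$
Here $\mathbf K_\rho$ acts on a space whose dimension is bounded in terms of $T$ alone.
\end{Th}
\noindent For the measures of individual vertices we prove:
\begin{Th}\label{ThKesten}
Let $m\in\CC[F]$ be self-adjoint and $x\in(0,1)$. The measure $\mu_{m,x}$ is the sum of finitely many atoms and an absolutely continuous measure whose density is continuous outside a finite set. Its support is a finite union of closed intervals and points. If $x$ is rational, or normal in base $2$, the density is analytic outside a finite set.
\end{Th}
\begin{Prop}\label{PropRough}
There are a self-adjoint $m\in\CC[F]$ and $x\in(0,1)$ such that the density of $\mu_{m,x}$ is not H\"older continuous on any subinterval of $[5,7]$.
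\end{Prop}

In the family of \cite{DG} we may divide by $\beta$, so we take $\beta=1$. Put $\gamma=|\alpha+1|$, and for $\lambda\leqslant-2\gamma$ put
$$P=\tfrac12\Big(\lambda-\sqrt{\lambda^2-4\gamma^2}\Big),\qquad Q=\tfrac12\Big(\lambda+2-\sqrt{(\lambda-2)^2-4\alpha^2}\Big).$$
Let $\Sigma'$ be the set of $\lambda<-2\gamma$ for which the equation
\begin{equation}\label{EqCubic}
d+\frac{P^2}{d}+\frac{\alpha^2}{d-1}=PQ-\alpha^2
\end{equation}
has fewer than three distinct real roots $d$. The substitution $d=-P/v$ turns \eqref{EqCubic} into the cubic of \cite{DG}. Let $\gamma_0\approx0.0247$ be the positive solution of $2\gamma_0+\gamma_0^{1/2}+2\gamma_0^{1/4}=1$.
\begin{Th}\label{ThTwo}
Let $m=\alpha(a+a^{-1})+b+b^{-1}$ with $\alpha\in\RR\setminus\{0\}$, and let $x\in(0,1)$. Then
$$\sigma(H_{m,x})=\Sigma=\Sigma'\cup[-2\gamma,\,2+2|\alpha|].$$
This set consists of two disjoint intervals if $\alpha<\gamma_0-1$, and of one interval otherwise. If $\alpha\neq-1$, then $H_{m,x}\cong\mathbf M_{\Sigma,\varnothing}$, so the spectrum is purely absolutely continuous. If $\alpha=-1$, then $H_{m,x}\cong\mathbf M_{\Sigma,\{0\}}$.
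\end{Th}
\begin{Rem}
The exceptions in Theorems \ref{ThMain}--\ref{ThKesten} do occur. By Theorem \ref{ThTwo}, $\Lambda$ can be nonempty. If $1/2$ is the only fixed point of $g\in F$ in $(0,1)$ and $m=g+g^{-1}$, then $\mathbf K_x$ is one-dimensional for dyadic $x$ and absent otherwise. For $m=a+a^{-1}$ the Kesten measure is the arcsine law, whose density is unbounded. Finally, irreducibility is needed in Theorem \ref{ThCuntz}: for any unitary $U$, the image of $S_0+S_0^*$ under $S_i\mapsto\rho_{0^\infty}(S_i)\otimes U$ has $U+U^*$ as a direct summand.
\end{Rem}

\section{Eigenvectors and co-invariant subspaces.}\label{SecEigen}
Until the end of Subsection \ref{SubsecKesten} we fix a self-adjoint element
$$T=\sum_{|u|,|v|\leqslant N}c_{uv}S_uS_v^*,\qquad N\geqslant1.$$
We use the following standard facts on semialgebraic sets \cite{BCR,vdD}.
\begin{itemize}
\item A set defined by polynomial equations and inequalities with quantifiers over real variables is semialgebraic. A semialgebraic subset of $\RR$ is a finite union of intervals and points.
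\item A point can be chosen semialgebraically in each nonempty member of a semialgebraic family. The cardinalities of the finite members of the family are bounded.
\item A semialgebraic function of one variable is defined and analytic near all but finitely many points of its domain.
\end{itemize}

\subsection{Gram forms.}
Let $\cR$ be the span of the $S_w^*$ with $|w|\leqslant2N$, and let $\cR'$ be the span of those with $|w|<2N$. Put $D=\dim\cR$. For $|w|=N$ and $\lambda\in\RR$ the element $r_w(\lambda)=S_w^*(T-\lambda)$ lies in $\cR$, and in every representation
$$\|(T-\lambda)\xi\|^2=\sum_{|w|=N}\|r_w(\lambda)\xi\|^2.$$
Let $\cC$ be the cone of positive semidefinite Hermitian forms $\omega$ on $\cR$ such that
\begin{equation}\label{EqGram}
\omega(p,q)=\omega(S_0^*p,S_0^*q)+\omega(S_1^*p,S_1^*q),\qquad p,q\in\cR'.
\end{equation}
Write $|p|_\omega=\omega(p,p)^{1/2}$. A vector $\xi$ in a representation gives the form $\omega_\xi(p,q)=(p\xi,q\xi)$, which lies in $\cC$.

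Every $\omega\in\cC$ arises in this way. Indeed, let $\cK=\cR/\ker\omega$ and let $\cK'$ be the image of $\cR'$. By \eqref{EqGram}, the maps $V_i[p]=[S_i^*p]$ are well defined on $\cK'$ and form an isometry $\cK'\to\cK\oplus\cK$. Embed $\cK$ in $l^2$ and extend this isometry to a unitary $l^2\to l^2\oplus l^2$. Taking its components as $S_0^*,S_1^*$, we obtain a representation in which $p[1]=[p]$ for all $p\in\cR$. In particular $|p|_\omega\leqslant\|p\|\,|1|_\omega$.

Let $\cC_\lambda$ consist of the forms in $\cC$ whose kernel contains all $r_w(\lambda)$. These are the forms of vectors with $T\xi=\lambda\xi$. If $\lambda\in\sigma(T)$, some state of $\cO$ vanishes on $(T-\lambda)^2$, so $\lambda$ is an eigenvalue in its GNS representation. Thus
$$\sigma(T)=\{\lambda:\cC_\lambda\neq\{0\}\}.$$
This set is semialgebraic, so it is a finite union of closed intervals and points. Define $\Sigma$ as the closure of its interior. Define $\Lambda$ as the set of $\lambda$ for which $\cC_\lambda$ contains a form with $\cK'\neq\cK$.

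\begin{Lm}\label{LmFlat}
Every $\lambda\in\Lambda$ is an eigenvalue of $T$ of infinite multiplicity in every representation. The set $\Lambda$ is finite.
\end{Lm}
\begin{proof}
We use a version of Popescu's Poisson kernel \cite{Pop}. Take $\omega\in\cC_\lambda$ with $\cK'\neq\cK$. Let $\Pi$ be the projection onto $\cK\ominus\cK'$, and let $e$ be a unit vector in that space. Extend $V_i$ by zero to $\cK\ominus\cK'$, so that $\sum_iV_i^*V_i=1-\Pi$. Put $V_w=V_{w_k}\cdots V_{w_1}$.

For $\xi\in\cK$ the numbers
$$\sum_{|w|=j}\|\Pi V_w\xi\|^2=\sum_{|w|=j}\|V_w\xi\|^2-\sum_{|w|=j+1}\|V_w\xi\|^2$$
form a summable sequence. They are matrix coefficients of the powers of the map $X\mapsto\sum_iV_i^*XV_i$, so they satisfy a linear recurrence. Hence they decay exponentially. Since $\|\sum_{|w|=j}t_wS_w\|^2=\sum|t_w|^2$ for scalars $t_w$, the series
$$Y(\xi)=\sum_{j\geqslant0}\sum_{|w|=j}(V_w\xi,e)S_w$$
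converges in $\cO$.

For $\xi\in\cK'$ the constant term vanishes and $S_i^*Y(\xi)=Y(V_i\xi)$. So $Y=Y([1])$ satisfies $pY=Y([p])$ for all $p\in\cR$. Taking $p=r_w(\lambda)$ gives $(T-\lambda)Y=0$. Taking $p$ with $[p]=e$ gives $pY=1$. Thus in every representation $Y$ maps the whole space injectively into $\ker(T-\lambda)$. Using one separable representation we see that $\Lambda$ is countable. It is also semialgebraic, hence finite.
\end{proof}

\subsection{The remaining eigenvalues.}
For $\lambda\in\sigma(T)\setminus\Lambda$ choose $\omega_\lambda\in\cC_\lambda$ of maximal rank with $\omega_\lambda(1,1)=1$. The kernel of a sum of forms in $\cC$ is the intersection of their kernels, so
\begin{equation}\label{EqKer}
\ker\omega_\lambda\subset\ker\omega\quad\text{for all }\omega\in\cC_\lambda.
\end{equation}
The space $\cK_\lambda=\cR/\ker\omega_\lambda$ equals the image of $\cR'$. Choose $e_1(\lambda)=1,e_2(\lambda),\dots,e_d(\lambda)$ in $\cR'$, where $d=d(\lambda)$, whose classes form an orthonormal basis of $\cK_\lambda$. In this basis the maps $V_i$ become $d\times d$ matrices $V_i(\lambda)$. We make all these choices semialgebraically in $\lambda$.

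Let $U=(U_0,U_1)$ be square matrices with $U_0^*U_0+U_1^*U_1=1$. Denote by $L(U)$ the set of $\lambda\in\sigma(T)\setminus\Lambda$ for which the equation
\begin{equation}\label{EqLink}
X=U_0^*XV_0(\lambda)+U_1^*XV_1(\lambda)
\end{equation}
has a nonzero solution.
\begin{Lm}\label{LmLink}
The set $L(U)$ is finite. Its cardinality is bounded in terms of $T$ and the size of $U$.
\end{Lm}
\begin{proof}
By the extension argument above, $U_i$ is the restriction of $S_i^*$ to a co-invariant subspace $\cM$ of a separable representation $\rho$. Likewise $\cK_\lambda$ is a co-invariant subspace of a representation $\rho'$, which we may assume to be generated by the eigenvector $[1]$.

A nonzero solution $X:\cK_\lambda\to\cM$ of \eqref{EqLink} lifts to an intertwiner, as in \cite{BJKW}. Namely, extend $X$ by zero and put $\theta(Y)=\sum_i\rho(S_i)Y\rho'(S_i)^*$. The operators $\theta^j(X)$ have norm $\|X\|$, and by \eqref{EqLink} they all compress to $X$. A weak limit point of their Ces\`aro means is a nonzero fixed point of $\theta$, and so intertwines $\rho'$ and $\rho$. It sends the cyclic vector $[1]$ to a nonzero eigenvector of $\rho(T)$ with eigenvalue $\lambda$.

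Since $\rho$ is separable and does not depend on $\lambda$, the set $L(U)$ is countable. For matrices of a given size these sets form a semialgebraic family, and the lemma follows.
\end{proof}

\begin{Prop}\label{PropPoint}
Let $\rho$ be irreducible. The total multiplicity of the eigenvalues of $\rho(T)$ outside $\Lambda$ is bounded in terms of $T$. If such an eigenvalue exists, then $\rho$ has a nonzero co-invariant subspace of dimension at most $D$.
\end{Prop}
\begin{proof}
Let $\xi_0$ be an eigenvector with eigenvalue outside $\Lambda$. Then $\cM=\cR\xi_0=\cR'\xi_0$ is co-invariant. Let $U_i=S_i^*|_{\cM}$ and let $\Pi$ be the projection onto $\cM$.

Suppose $T\xi=\lambda\xi$ with $\lambda\in\sigma(T)\setminus\Lambda$. By \eqref{EqKer} the map $J_\xi[p]=p\xi$ is well defined on $\cK_\lambda$, and $S_i^*J_\xi=J_\xi V_i(\lambda)$. It follows that $\Pi J_\xi$ solves \eqref{EqLink}. If $\Pi J_\xi=0$, the co-invariant subspaces $\cM$ and $J_\xi\cK_\lambda$ are orthogonal, so $\xi=0$. Thus the linear map $\xi\mapsto\Pi J_\xi$ is injective. Every eigenvalue outside $\Lambda$ therefore lies in $L(U)$ and has multiplicity at most $D^2$.
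\end{proof}

\section{Absence of singular continuous spectrum.}\label{SecSC}
Each element of $\ker\omega_\lambda$ annihilates all eigenvectors with eigenvalue $\lambda$. We first derive this relation from the equations $r_w(\lambda)\xi=0$ in finitely many steps, losing a square root at each step. This is the facial reduction of \cite{BW,Stu}.
\begin{Lm}\label{LmChain}
Let $\lambda\in\sigma(T)\setminus\Lambda$ and $q\in\ker\omega_\lambda$. There are $p_0,\dots,p_D\in\cR$ with $p_D=q$ and a constant $C$ such that
\begin{equation}\label{EqChain}
|p_k|_\omega^2\leqslant C\Big(\sum_{|w|=N}|r_w(\lambda)|_\omega+\sum_{j<k}|p_j|_\omega\Big)
\end{equation}
for all $k$ and all $\omega\in\cC$ with $\omega(1,1)\leqslant1$.
\end{Lm}
\begin{proof}
Suppose that $p_j\in\ker\omega_\lambda$ have been chosen for $j<k$. Let $\cN$ be the span of these elements and the $r_w(\lambda)$, and assume that $\cN\neq\ker\omega_\lambda$. Let $\mathcal V$ be the real space of all Hermitian forms satisfying \eqref{EqGram}, and let $\mathcal V_0$ be the subspace of those vanishing on $\cN\times\cR$.

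No form in $\mathcal V_0$ is positive definite on $\cR/\cN$, because it would belong to $\cC_\lambda$ and contradict \eqref{EqKer}. Separate $\mathcal V_0$ from the open cone of positive definite forms on $\cR/\cN$. This gives a functional
$$\ell(\omega)=\sum_l\omega(q_l,q_l),\qquad q_l\in\cR,\quad q_1\notin\cN,$$
which vanishes on $\mathcal V_0$. Since $\omega_\lambda\in\mathcal V_0$, we have $q_1\in\ker\omega_\lambda$. On $\mathcal V$ the functional $\ell$ factors through the restriction $\omega\mapsto\omega|_{\cN\times\cR}$. By the Cauchy--Schwarz inequality, $\ell(\omega)$ is therefore bounded by the right side of \eqref{EqChain} for the forms in question. Put $p_k=q_1$.

After at most $D$ steps we reach $\cN=\ker\omega_\lambda$. Put all remaining $p_k$ equal to $q$. For them \eqref{EqChain} holds because $q\in\cN$ and $|q|_\omega^2\leqslant\|q\|\,|q|_\omega$.
\end{proof}

Fix a representation $\rho$ on a space $\cH$. Put $H=\rho(T)$ and let $E_{sc}$ be the singular continuous part of its projection-valued spectral measure. Let $I$ be a bounded open interval centered at $\lambda_0$. If a series $p(\lambda)=\sum_j(\lambda-\lambda_0)^jp^{(j)}$ with $p^{(j)}\in\cR$ converges in a neighborhood of $\overline I$, put
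$$\widehat p=\sum_jp^{(j)}(H-\lambda_0)^jE_{sc}(I).$$
Termwise comparison gives a constant $C$ such that
\begin{equation}\label{EqFreeze}
\|(\widehat p-p(\lambda))E_{sc}(\Delta)\|\leqslant C|\Delta|
\end{equation}
for all intervals $\Delta\subset I$ and all $\lambda\in\Delta$. The next lemma shows that on the singular subspace the lost square root is recovered at each step.

\begin{Lm}\label{LmVanish}
Let $q(\lambda)\in\ker\omega_\lambda$ be a semialgebraic function on $\sigma(T)\setminus\Lambda$. For all but finitely many $\lambda_0$ in this set, $\widehat q=0$ whenever $I$ is small enough.
\end{Lm}
\begin{proof}
Choose $p_k(\lambda)$ and $C(\lambda)$ in Lemma \ref{LmChain} semialgebraically. Take $\lambda_0$ near which they are analytic, and take $I$ small. We prove $\widehat p_k=0$ by induction on $k$.

Let $\Delta\subset I$ be an interval, $\lambda\in\Delta$, and $\xi\in E_{sc}(\Delta)\cH$ a unit vector. Then $\|r_w(\lambda)\xi\|\leqslant|\Delta|$. By the induction hypothesis and \eqref{EqFreeze}, also $\|p_j(\lambda)\xi\|\leqslant C|\Delta|$ for $j<k$. Apply \eqref{EqChain} to $\omega_\xi$ and use \eqref{EqFreeze} again. We get
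$$\|\widehat p_kE_{sc}(\Delta)\|\leqslant C'|\Delta|^{1/2}$$
with $C'$ independent of $\Delta$.

The spectral measure of any $\xi\in E_{sc}(I)\cH$ is carried by a null set. Cover this set by disjoint intervals $\Delta_l\subset I$ of total length less than $\varepsilon$. Then
$$\|\widehat p_k\xi\|\leqslant C'\sum_l|\Delta_l|^{1/2}\|E_{sc}(\Delta_l)\xi\|\leqslant C'\varepsilon^{1/2}\|\xi\|.$$
Since $\varepsilon$ is arbitrary, $\widehat p_k=0$.
\end{proof}

\begin{Prop}\label{PropSC}
If $\rho$ is irreducible, then $\rho(T)$ has no singular continuous spectrum.
\end{Prop}
\begin{proof}
Assume that the support of $E_{sc}$ is nonempty. It is a perfect set. The elements
$$S_i^*e_k(\lambda)-\sum_lV_i(\lambda)_{lk}\,e_l(\lambda)$$
belong to $\ker\omega_\lambda$; we take them to be zero when $k>d(\lambda)$. Choose $\lambda_0$ in the support of $E_{sc}$ so that Lemma \ref{LmVanish} applies to all of them, $d(\lambda)=d$ is constant near $\lambda_0$, and $e_k,V_i$ are analytic near $\lambda_0$. For small $I$ define
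$$J:(E_{sc}(I)\cH)^d\to\cH,\qquad J(\xi_1,\dots,\xi_d)=\sum_k\widehat e_k\xi_k.$$
Then $J(\xi,0,\dots,0)=\xi$, and Lemma \ref{LmVanish} gives $S_i^*J=JV_i(H)$. Here $V_i(H)$ is a $d\times d$ matrix of functions of $H$.

By Lemma \ref{LmLink} the support of $E_{sc}$ contains a point $\lambda_1\in I$ outside $L(V(\lambda_0))$. Thus the map
$$\Psi(X)=X-\sum_iV_i(\lambda_0)^*XV_i(\lambda_1)$$
is invertible on scalar $d\times d$ matrices. Consequently there is $c>0$ such that $\|\Psi(X)\|\geqslant c\|X\|$ for all $d\times d$ matrices $X$ whose entries are operators between two Hilbert spaces.

For $j=0,1$ let $\Delta_j\subset I$ be the $\varepsilon$-neighborhood of $\lambda_j$, and let $J_j$ be the restriction of $J$ to $(E_{sc}(\Delta_j)\cH)^d$. The ranges of $J_0$ and $J_1$ are nonzero and co-invariant. The operator $X=J_0^*J_1$ satisfies
$$X=\sum_i(S_i^*J_0)^*(S_i^*J_1)=\sum_iV_i(H)^*XV_i(H).$$
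On the domain of $J_j$ we have $V_i(H)=V_i(\lambda_j)+O(\varepsilon)$. Hence $c\|X\|\leqslant\|\Psi(X)\|\leqslant C\varepsilon\|X\|$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $X=0$. The two ranges are then orthogonal, which contradicts irreducibility.
\end{proof}

\section{Proofs of Theorems \ref{ThMain} and \ref{ThCuntz}.}\label{SecAC}
\subsection{Cones and their Green's functions.}\label{SubsecCones}
If a sequence $y$ is not purely periodic, the points $wy$ are pairwise distinct. Define the \emph{cone} of $y$ and its \emph{top} by
$$\sC(y)=\{wy:|w|\geqslant N\},\qquad\sB(y)=\{wy:N\leqslant|w|<2N\}.$$
We identify them with the corresponding sets of words $\sC$ and $\sB$, and put $n=|\sB|$. For $|w|\geqslant N$ we have
\begin{equation}\label{EqRule}
TS_w=\sum_{u,v,t:\ w=vt}c_{uv}S_{ut}.
\end{equation}
So the compression of $\rho_y(T)$ to $\sC(y)$ is an operator $A$ on $l^2(\sC)$ which does not depend on $y$. Moreover, $\rho_y(T)$ joins $\sC(y)$ only to points of the form $wy$, and only the top is joined to points outside the cone.

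Let $\cA=\{0,1\}^N$. The cone $\sC(y)$ is the disjoint union of $\sB(y)$ and the cones $\sC(sy)$, $s\in\cA$. Each $\sC(sy)$ is joined to its complement only through a block $B_s:l^2(\sB(y))\to l^2(\sB(sy))$ and its adjoint. Let $A_0$ and $g(z)$ be the compressions of $A$ and $(A-z)^{-1}$ to the top. All these blocks are $n\times n$ matrices, and the Schur complement formula gives
\begin{equation}\label{EqSchur}
g(z)^{-1}=A_0-z-\sum_{s\in\cA}B_s^*g(z)B_s.
\end{equation}
With $t=1/z$ this becomes $g=-t+tg(A_0-\sum_sB_s^*gB_s)$. This polynomial system has invertible Jacobian in $g$ at $t=0$, $g=0$. Hence the entries of $g$ are algebraic functions. In particular there is a finite set $\cE_0\subset\RR$ such that $g$ continues analytically from $\mathbb H_+$ across $\RR\setminus\cE_0$.

\begin{Lm}\label{LmAlg}
Let $H$ be $A$, or $\rho_x(T)$ with $x$ eventually periodic. Every matrix entry of $(H-z)^{-1}$ continues meromorphically from $\mathbb H_+$ across $\RR\setminus\cE_0$, with finitely many poles. The spectral measure of each vertex consists of finitely many atoms and a density analytic outside a finite set. On each component of $\RR\setminus\cE_0$ this density is either zero or positive almost everywhere.
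\end{Lm}
\begin{proof}
Any finite set of vertices lies in a finite set whose complement is a finite union of cones not joined to each other. For $A$ take the cones $\sC(ty)$ with $|t|=k$ large. For $\rho_x(T)$ take the cones of the finitely many points of $[x]$ whose preperiod has length exactly $k$. By the Schur complement formula, each entry of the resolvent is a rational function of $z$ and the entries of $g(z)$. The assertions about measures follow by Stieltjes inversion.
\end{proof}

\subsection{The absolutely continuous part.}
We recall a consequence of the spectral theorem. Let $E_{ac}$ be the absolutely continuous part of the spectral measure of an operator, and let $\xi_j$ be a sequence of vectors. For almost every $\lambda$, the rank of the matrix of densities of the measures $(E_{ac}(\cdot)\xi_j,\xi_l)$ is at most the multiplicity of $E_{ac}$ at $\lambda$. Equality holds if the $\xi_j$ span a dense subspace.

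\begin{Lm}\label{LmMultA}
The absolutely continuous part of $A$ has infinite multiplicity almost everywhere on $\Sigma$.
\end{Lm}
\begin{proof}
Denote this multiplicity by $\nu(\lambda)$. By the Kato--Rosenblum theorem \cite{KatoBook}, a finite rank perturbation preserves the absolutely continuous part up to unitary equivalence. Splitting a cone into its top and $2^N$ cones gives $\nu=2^N\nu$. So $\nu\in\{0,\infty\}$ almost everywhere. For the same reason $\rho_{0^\infty}(T)$ has the same multiplicity function $\nu$.

Let $I\subset\Sigma\setminus\cE_0$ be an open interval. It lies in the spectrum of $\rho_{0^\infty}(T)$. This operator has finitely many eigenvalues and no singular continuous spectrum, by Lemma \ref{LmFlat} and Propositions \ref{PropPoint} and \ref{PropSC}. So the density of some vertex is not zero on $I$. By Lemma \ref{LmAlg} it is positive almost everywhere on $I$, and thus $\nu=\infty$ there.
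\end{proof}

\begin{Prop}\label{PropAC}
For every separable representation $\rho$, the absolutely continuous part of $H=\rho(T)$ has infinite multiplicity almost everywhere on $\Sigma$.
\end{Prop}
\begin{proof}
Let $G_\pm(z)$ be the entrywise continuations of $(A-z)^{-1}$ from $\mathbb H_\pm$, and put $\Omega=(G_+-G_-)/2\pi i$. Let $l^2_k$ be the space of functions on $\sC$ supported on words of length at most $k$. By Lemmas \ref{LmAlg} and \ref{LmMultA}, almost every $\lambda_0\in\Sigma$ has the following properties:
\begin{itemize}
\item all entries of $G_\pm$ are analytic at $\lambda_0$, and $\Omega(\lambda_0)$ is positive semidefinite of infinite rank;
\item for each $k$, the map $q\mapsto\big((G_+(z)q)|_{\sB},(G_-(z)q)|_{\sB}\big)$ from $l^2_k$ to $\CC^{2n}$ has constant rank near $\lambda_0$.
\end{itemize}
It suffices to prove the assertion in a neighborhood of each such point. Choose $k$ so that the compression of $\Omega(\lambda_0)$ to $l_k^2$ has rank greater than $2n$. Then there is an analytic function $q(z)\in l^2_k$ near $\lambda_0$ with
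$$(G_\pm(z)q(z))|_{\sB}=0,\qquad(\Omega(\lambda_0)q(\lambda_0),q(\lambda_0))>0.$$

For nonreal $z$ near $\lambda_0$ put $\psi_z=(A-z)^{-1}q(z)$. The operator $A$ changes lengths by at most $N$, and its resolvent is approximated exponentially well by polynomials in $A$. So the norm of $\psi_z$ on words of length $j$ decays exponentially in $j$. Hence $\psi_z(S)=\sum_w\psi_z(w)S_w$, summed by lengths, converges in $\cO$. Define $Y(z)=q(z)(S)$ in the same way. Since $\psi_z$ vanishes on $\sB$, formula \eqref{EqRule} gives $(T-z)\psi_z(S)=Y(z)$. Therefore
\begin{equation}\label{EqW}
W(z):=Y(\bar z)^*(T-z)^{-1}Y(z)=\sum_{u,w}\overline{q(\bar z)(u)}\,\psi_z(w)\,S_u^*S_w.
\end{equation}

Consider the grading given by the automorphisms $S_j\mapsto e^{i\theta}S_j$, in which $S_u^*S_w$ has degree $|w|-|u|$. By \eqref{EqW}, $W(z)$ has no components of degree less than $-k$. Since $W(z)^*=W(\bar z)$, it has none of degree greater than $k$. So we may keep in \eqref{EqW} only the finitely many terms with $|w|\leqslant|u|+k$. It follows that $W$ has analytic continuations $W_\pm$ from $\mathbb H_\pm$ to a neighborhood of $\lambda_0$. The degree zero component of $\Xi(\lambda)=(W_+(\lambda)-W_-(\lambda))/2\pi i$ is the scalar $(\Omega(\lambda)q(\lambda),q(\lambda))$. Thus for real $\lambda$ near $\lambda_0$ the element $\Xi(\lambda)\in\cO$ is nonzero, and $\rho(\Xi(\lambda))$ has infinite rank.

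Let $E$ be the spectral measure of $H$ and $I$ a small interval centered at $\lambda_0$. Write $Y(z)=\sum_j(z-\lambda_0)^jY_j$ and put $\widetilde Y=\sum_j(H-\lambda_0)^jE(I)Y_j$. Then $\widetilde Y=E(I)Y(z)+(H-z)R(z)$, where $R$ is analytic near $\lambda_0$. Hence $\widetilde Y^*(H-z)^{-1}\widetilde Y-\rho(W(z))$ is analytic near $\lambda_0$. Stieltjes inversion gives
$$\widetilde Y^*E(\dd\lambda)\widetilde Y=\rho(\Xi(\lambda))\,\dd\lambda$$
near $\lambda_0$. So the images under $\widetilde Y$ of an orthonormal basis have a matrix of densities of infinite rank.
\end{proof}

\subsection{Proof of Theorem \ref{ThCuntz}.}
An irreducible representation of $\cO$ is separable. The decomposition of $\rho(T)$ follows from Lemma \ref{LmFlat} and Propositions \ref{PropPoint}, \ref{PropSC} and \ref{PropAC}. The spectral projection of an isolated point of $\sigma(T)$ belongs to $\cO$, so it has infinite rank. By Proposition \ref{PropPoint} such a point lies in $\Lambda$. Thus $\sigma(T)=\Sigma\cup\Lambda$.\qed

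\subsection{Proof of Theorem \ref{ThMain}.}
Apply Theorem \ref{ThCuntz} to $T=m$ and $\rho=\rho_x$. For dyadic $x$ we must remove the eigenvector $\delta_{0^\infty}$, which leaves an operator of the same form. This proves \eqref{EqMain}.

Suppose that $\mathbf K_x$ is present. By Proposition \ref{PropPoint}, $l^2([x])$ has a nonzero co-invariant subspace $\cM$ of dimension at most $D$. Let $\Pi$ be the projection onto it. Take $\psi\in\cM$ and $y\in[x]$ with $\psi(y)=1$, and write $y=w_ky_k$ with $|w_k|=k$. Then $\|S_{w_k}^*\psi-\delta_{y_k}\|\to0$, so $\|\Pi\delta_{y_k}\|\to1$. But $\sum_t\|\Pi\delta_t\|^2\leqslant D$. Hence from some index on the tails $y_k$ take at most $D$ values. So $x$ is eventually periodic with period at most $D$, which leaves finitely many orbits.

Finally, consider an ergodic quasi-invariant measure. If it has an atom, it is carried by one orbit $Fx$ and $\kappa(m)\cong H_{m,x}$. Otherwise we view it as a measure on $\{0,1\}^{\mathbb N}$. The map $t\mapsto it$ agrees with an element of $F$ on every cylinder whose word contains both letters. So it is a nonsingular isomorphism onto its image, and with the Radon--Nikodym factor it induces an isometry $S_i$ of $L^2$. By the chain rule this representation of $\cO$ extends $\kappa$. An operator in its commutant commutes with the indicators of cylinders, so it is multiplication by a function. This function is $F$-invariant, hence constant. The representation is irreducible and Theorem \ref{ThCuntz} applies.\qed

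\section{On Kesten measures: proofs of Theorem \ref{ThKesten} and Proposition \ref{PropRough}.}\label{SecKesten}
\subsection{Green's functions at irrational points.}
In this subsection and the next, words and sequences are written in the alphabet $\cA=\{0,1\}^N$, and $y$ is never eventually periodic. Let $H=\rho_y(T)$ and $\eta=\im z>0$. Let $G_y(z)$ be the compression of $(H-z)^{-1}$ to $\sB(y)$. Put
$$Z_s=gB_s,\quad\widetilde Z_s=B_s^*g,\quad Z_w=Z_{w_1}\cdots Z_{w_k},\quad\widetilde Z_w=\widetilde Z_{w_k}\cdots\widetilde Z_{w_1},\quad M_wX=Z_wX\widetilde Z_w.$$
The way in which $\sC(sy)$ is joined to its complement gives two identities. If $\xi$ is supported on $\sB(sy)$, and $\widetilde Z_s\xi$ is placed on $\sB(y)$, then
\begin{equation}\label{EqUp}
(H-z)^{-1}\xi=(A-z)^{-1}\xi-(H-z)^{-1}\widetilde Z_s\xi,
\end{equation}
where the first term on the right is supported on $\sC(sy)$. If $(H-z)\psi$ vanishes on $\sC(sy)$, then
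\begin{equation}\label{EqDown}
\psi|_{\sC(sy)}=-(A-z)^{-1}B_s(\psi|_{\sB(y)}).
\end{equation}
Together they give $G_{sy}=g+M_sG_y$. By iteration,
\begin{equation}\label{EqRec}
G_{wy}=g_w+M_wG_y,\qquad g_w=\sum_{k=0}^{|w|-1}M_{w_1\dots w_k}g.
\end{equation}
Put $\tau(w)=\max(\|Z_w\|,\|\widetilde Z_w\|)^2$. This quantity depends on $z$, is submultiplicative in $w$, and bounds $\|M_w\|$.

\begin{Lm}\label{LmPower}
Every $\lambda_0\in\RR\setminus\cE_0$ has a neighborhood in $\overline{\mathbb H}_+$ on which $\sum_{|w|=k}\tau(w)\leqslant C_0$ for all $k\geqslant0$, with a constant $C_0$.
\end{Lm}
\begin{proof}
Put $K(z)=\eta+\sum_sB_s^*(\im g)B_s\geqslant0$ and $\Phi_z(X)=\sum_sZ_s^*XZ_s$. By \eqref{EqSchur}, $\im g=g^*Kg=gKg^*$. Therefore
$$K=\eta+\Phi_z(K)=\eta+\sum_s\widetilde Z_sK\widetilde Z_s^*.$$
In particular $\Phi_z(K)\leqslant K$, and $\sum_k\Phi_z^k(1)\leqslant K/\eta$ for $\eta>0$. Also the subspace $\cN=\ker K(\lambda_0)$ is invariant under all $Z_s(\lambda_0)$.

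For $\xi\in\cN$ we have $(K(\lambda_0+i\eta)\xi,\xi)=O(\eta)$. By Fatou's lemma the form $\sum_k(\Phi_{\lambda_0}^k(1)\xi,\xi)$ is finite on $\cN$. Let $Y\geqslant1$ be the operator given by this form on $\cN$ and equal to the identity on $\cN^\perp$. As forms on $\cN$ we have $\Phi_{\lambda_0}(Y)=Y-1<\theta Y$ for some $\theta\in(0,1)$. Hence for large $C$ the matrix $\theta Y+CK(z)-\Phi_z(Y)$ is positive definite at $z=\lambda_0$, and so also nearby. Iterating, we obtain
$$\sum_{|w|=k}Z_w^*Z_w=\Phi_z^k(1)\leqslant\Phi_z^k(Y)\leqslant Y+\frac{C}{1-\theta}K(z).$$
Now take traces. The same argument applies to the matrices $\widetilde Z_s^*$.
\end{proof}

For a nonempty word $v$ the function $\det(1-M_v(z))$ is algebraic and tends to $1$ at infinity. Let $\cE_1$ be the finite set consisting of $\cE_0$ and the real zeros of these functions for $|v|\leqslant n^2$. A nonempty word is \emph{primitive} if it is not a proper power.

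\begin{Lm}\label{LmCont}
Every $\lambda_0\in\RR\setminus\cE_1$ has a neighborhood in $\overline{\mathbb H}_+$ to which all $G_y$ extend continuously, with a common bound. If $w$ runs through the prefixes of a fixed $y$, then $\tau(w)\to0$ and $g_w\to G_y$ uniformly in this neighborhood.
\end{Lm}
\begin{proof}
First we show that $1-M_v(\lambda_0)$ is invertible for every primitive $v$. By Lemma \ref{LmPower} the spectral radii of $Z_v$, $\widetilde Z_v$ and $\Phi$ at $\lambda_0$ are at most $1$. If $M_v$ has eigenvalue $1$, then $Z_v$ has an eigenvalue of modulus $1$, and so $\limsup_j|\tr Z_v^j|\geqslant1$. The word $v^j$ has $|v|$ distinct cyclic shifts, all giving the same trace. On the other hand, $\sum_{|w|=k}|\tr Z_w|^2$ is the trace of $\Phi^k$, which is at most $n^2$. Thus $|v|\leqslant n^2$, contrary to $\lambda_0\notin\cE_1$.

Next we use a counting argument of Morse--Hedlund type. Let $z$ lie in the neighborhood of Lemma \ref{LmPower} and suppose $\tau(w)\geqslant\varepsilon$. Every subword $u$ of $w$ has $\tau(u)\geqslant\varepsilon/C_0^2$. So $w$ has at most $p=\lfloor C_0^3/\varepsilon\rfloor$ distinct subwords of each length. If $|w|>p$, two of its $p+1$ subwords of length $|w|-p$ coincide. In all cases it follows that
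\begin{equation}\label{EqWord}
w=uv^ju',\qquad v\text{ primitive},\quad j\geqslant0,\quad|u|,|v|\leqslant p,\quad|u'|\leqslant2p.
\end{equation}
Only finitely many prefixes of $y$ have this form. This proves that $\tau(w)\to0$ uniformly along the prefixes of $y$.

Now take $\varepsilon=1/2$. Shrink the neighborhood so that $g$, and $(1-M_v)^{-1}$ for primitive $v$ with $|v|\leqslant p$, are bounded on it. Given $z\in\mathbb H_+$ in this neighborhood and $y$, let $w$ be the shortest prefix of $y$ with $\tau(w)<1/2$. It has the form \eqref{EqWord} with $|u'|\leqslant2p+1$. Hence
$$g_w=g_u+M_u(1-M_v^j)(1-M_v)^{-1}g_v+M_uM_v^jg_{u'}$$
is bounded by a constant $C_1$ independent of $y$ and $z$. By \eqref{EqRec}, $\sup_y\|G_y\|\leqslant C_1+\frac12\sup_y\|G_y\|$. The supremum is finite, being at most $1/\eta$, so it is at most $2C_1$. Uniform convergence of $g_w$ to $G_y$ now follows from \eqref{EqRec}, and it gives the continuous extension.
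\end{proof}

\subsection{Proof of Theorem \ref{ThKesten}.}\label{SubsecKesten}
For rational $x$ the theorem follows from Lemma \ref{LmAlg}. Let $x=s_0s_1s_2\dots$ be irrational, with $s_k\in\cA$, and put $y_k=s_{k+1}s_{k+2}\dots$. Then $x\in\sB(y_0)$, and the Stieltjes transform of $\mu_{m,x}$ is a diagonal entry of $G_{y_0}$. By Lemma \ref{LmCont}, outside $\cE_1$ the measure is absolutely continuous with a continuous density $f$.

{\bf The support.} Put $\psi=(H-z)^{-1}\delta_x$ and $\xi_k=(-1)^k\widetilde Z_{s_1\dots s_k}\delta_x\in l^2(\sB(y_k))$. By \eqref{EqUp}, for $k\geqslant1$ we have $\psi=(H-z)^{-1}\xi_k$ outside $\sC(y_{k-1})$. In particular $\phi_k=\psi|_{\sB(y_k)}$ equals $G_{y_k}\xi_k$. The part of $\eta\|\psi\|^2$ coming from the complement of $\sC(y_{k-1})$ is at most
$$\im(G_{y_k}\xi_k,\xi_k)\leqslant C\tau(s_1\dots s_k).$$
The cone $\sC(y_{k-1})$ is the union, over $l<k$, of the tops $\sB(y_l)$ and the cones $\sC(sy_l)$ not containing $x$. By \eqref{EqDown}, such a cone contributes $((\im g)B_s\phi_l,B_s\phi_l)$ to $\eta\|\psi\|^2$. Recall that $\eta\|\psi\|^2=\im(\psi,\delta_x)$. Letting $\eta\to0$ and then $k\to\infty$, we get on $\RR\setminus\cE_1$
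$$\pi f=\sum_{l\geqslant0}\ \sum_{s:\,x\notin\sC(sy_l)}\big((\im g)B_s\phi_l,B_s\phi_l\big).$$

Suppose that $f$ vanishes on a set of positive measure in a component $I$ of $\RR\setminus\cE_1$. Since $\im g\geqslant0$, each vector function $(\im g)B_s\phi_l$ vanishes on that set. The matrix $\im g$ is real analytic on $I$. So this vector function is the continuous boundary value of a function analytic in a one-sided neighborhood of $I$. By the F. and M. Riesz uniqueness theorem it vanishes on all of $I$, and hence so does $f$. Thus each component is either contained in the support or disjoint from it.

{\bf Analyticity.} Let $x$ be normal in base $2$, and therefore in base $2^N$. Fix $\lambda_0\notin\cE_1$. In the norm $\|X\|_*=\sup_w\|M_w(\lambda_0)X\|$, where the empty word is allowed, all $M_s(\lambda_0)$ are contractions. By Lemma \ref{LmCont} some word $v$ has $\|M_v(\lambda_0)\|_*<1/2$. For some $c>0$ and all large $k$, the word $s_1\dots s_k$ contains at least $ck$ disjoint copies of $v$. In a small complex disc around $\lambda_0$ we have $\|M_v\|_*\leqslant1/2$ and $\|M_s\|_*\leqslant2^{c/2}$, so $\|M_{s_1\dots s_k}\|_*\leqslant2^{-ck/2}$. The series $G_{y_0}=\sum_kM_{s_1\dots s_k}g$ converges uniformly in this disc. Hence $f$ is analytic at $\lambda_0$.\qed

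\subsection{Proof of Proposition \ref{PropRough}.}
We return to binary words and construct a density given by a lacunary series. Let $h\in F$ act by $10t\mapsto10a(t)$ and fix all other points. Put $\partial=1-a$, $U_\pm=(S_{100}\pm S_{101})/\sqrt2$, $u_1=01$, $u_2=10$, and
$$(T_{kl})=\begin{pmatrix}2\partial^*\partial+2-h-h^{-1}&\partial^*U_-^*\\U_-\partial&U_+\partial+\partial^*U_+^*\end{pmatrix},\qquad T=\sum_{k,l=1}^2S_{u_k}T_{kl}S_{u_l}^*.$$
The element $T$ is a linear combination of terms $S_u(g-1)S_v^*$, where $g\in F$ and each of $u,v$ contains both letters. Such a term equals $(g'-1)g''$, where $g'\in F$ is the copy of $g$ on the cylinder of $u$, and $g''\in F$ sends $vt$ to $ut$. So $T$ is the image of some $m\in\CC[F]$. Replacing $m$ by $(m+m^*)/2$, we may assume it self-adjoint.

For integers $1\leqslant n_0<n_1<\dots$, to be chosen later, define sequences $x_j$ by
$$x_j=0^{n_j}10x_{j+1}=a^{n_j}(100x_{j+1}),$$
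and let $x=10x_0$. Then $\mu_{m,x}$ is the spectral measure of the matrix $(T_{kl})$ at the vector $(0,\delta_{x_0})$.

{\bf The block $T_{22}$.} The translates of the cylinder $10$ by the powers of $a$ are disjoint, and $U_+^*U_-=0$. Hence the isometries
$$J_{\mathbf k}=a^{k_0}U_+a^{k_1}U_+\cdots U_+a^{k_j}U_-,\qquad\mathbf k=(k_0,\dots,k_j)\in\mathbb Z^{j+1},\quad j\geqslant0,$$
have orthogonal ranges. Left multiplication by $T_{22}$ acts on them as the adjacency operator of a graph with weights $\pm1$. In this graph $(k,\mathbf s)$ is joined to $(0,k,\mathbf s)$ and $(0,k+1,\mathbf s)$, for each $k\in\mathbb Z$ and each finite, possibly empty, sequence $\mathbf s$. For fixed $\mathbf s$ these edges form a line. The line of $(k,\mathbf s)$ is attached to the line of $\mathbf s$ at the single vertex $(0,k,\mathbf s)$. So the graph is a tree of degree at most $4$, and the distance from $(0)$ to $\mathbf k$ is at least $\max_l|k_l|$.

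For $|z|>4$ we thus have $(T_{22}-z)^{-1}U_-=\sum_{\mathbf k}r_{\mathbf k}(z)J_{\mathbf k}$, where $r_{\mathbf k}$ is the Green's function of the tree between $(0)$ and $\mathbf k$. On a tree the signs of the weights can be removed by a diagonal conjugation. The Neumann series then shows that on $[5,7]$ each $r_{\mathbf k}$ is real and nowhere zero, and $r_{(0)}<0$. It also gives
\begin{equation}\label{EqDecay}
|r_{\mathbf k}(z)|\leqslant(4/5)^{\max_l|k_l|},\qquad|z|\geqslant5.
\end{equation}
Writing $r_j=r_{(n_0,\dots,n_j)}$, we obtain $U_-^*(T_{22}-z)^{-1}\delta_{x_0}=\sum_j2^{-(j+1)/2}r_j\delta_{x_{j+1}}$.

{\bf The Schur complement.} Let $z\in\mathbb H_+$ be close to $[5,7]$. The first diagonal block of the resolvent of $(T_{kl})$ is
$$G=\big(c\,\partial^*\partial+2-h-h^{-1}-z\big)^{-1},\qquad c=2-r_{(0)}(z).$$
It preserves each orbit $\{a^kh^l(1010t):k,l\in\mathbb Z\}$ of $\langle a,h\rangle$. The point $x_j$ lies in the orbit with $t=0x_{j+2}$ and has $k=n_j$. These orbits are distinct for different $j$.

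After the Fourier transform in $l$, the term $2-h-h^{-1}$ becomes the potential $v=2-2\cos\theta$ at the site $k=0$. Define $\zeta$ by $c(2-\zeta-\zeta^{-1})=z$, $|\zeta|<1$, and put $\chi=c^{-1}(\zeta^{-1}-\zeta)^{-1}$. By the rank one perturbation formula, the entry of $G$ between $(k,l)$ and $(k',l)$ is
$$\chi\zeta^{|k-k'|}-\chi^2\zeta^{|k|+|k'|}\int_0^{2\pi}\frac{v}{1+v\chi}\,\frac{\dd\theta}{2\pi}.$$
On $[5,7]$ we have $0<z/c<4$. There $\zeta$ is analytic and nonconstant, $|\zeta|=1$, $\zeta\neq\pm1$, and $\chi$ is purely imaginary. So the integral has positive real part. It follows that
$$(G\partial^*\delta_{x_j},\partial^*\delta_{x_j})=f_1+f_2\zeta^{2n_j},$$
where $f_1,f_2$ are analytic near $[5,7]$ and independent of $j$ and $x$, and $f_2$ has no zeros on $[5,7]$.

{\bf The density.} By the block inversion formula, the Stieltjes transform of $\mu_{m,x}$ is
$$\big((T_{22}-z)^{-1}\delta_{x_0},\delta_{x_0}\big)+\sum_{j\geqslant0}2^{-j-1}r_j^2\big(f_1+f_2\zeta^{2n_{j+1}}\big).$$
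So on $[5,7]$ the density $f$ is given by
$$\pi f=\sum_{j\geqslant0}2^{-j-1}r_j^2\,\im\big(f_1+f_2\zeta^{2n_{j+1}}\big).$$
Fix $n_0,\dots,n_j$ and let $n_{j+1}\to\infty$. The terms before the $j$th are fixed analytic functions. By \eqref{EqDecay}, the sum of the terms after it tends to zero, uniformly in $\lambda$ and in all later choices. Near any point where $\zeta'\neq0$, the $j$th term oscillates with amplitude bounded below and wavelength $O(1/n_{j+1})$.

Enumerate the subintervals of $[5,7]$ with rational endpoints. We can choose $n_{j+1}$ so large that, whatever the later choices, each of the first $j$ subintervals contains points $\lambda,\lambda'$ with $|\lambda-\lambda'|<1$ and $|f(\lambda)-f(\lambda')|>j|\lambda-\lambda'|^{1/j}$. Then $f$ is not H\"older continuous on any subinterval.\qed

\section{Proof of Theorem \ref{ThTwo}.}\label{SecTwo}
Let $H=H_{m,x}$. By Theorem \ref{ThMain} it suffices to find the spectrum and the eigenvalues of $H$. A function $\psi\in l^2(Fx)$ is determined by its components $f_k,h_k\in l^2([x])$:
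$$f_0(y)=\psi(10y),\qquad f_k(y)=\psi(0^k1y)\ \ (k\geqslant1),\qquad h_k(y)=\psi(1^{k+2}0y)\ \ (k\geqslant0).$$
By the formulas for $a$ and $b$, the components of $H\psi$ are, with $k\geqslant1$,
\begin{equation}\label{EqComp}
\begin{aligned}
f_0'&=\alpha f_1+(S_0+S_0^*)f_0+(\alpha+S_1)h_0,&\quad f_k'&=\alpha(f_{k-1}+f_{k+1})+2f_k,\\
h_0'&=(\alpha+S_1^*)f_0+(\alpha+1)h_1,&h_k'&=(\alpha+1)(h_{k-1}+h_{k+1}).
\end{aligned}
\end{equation}
The two kinds of rays have essential spectra $I_1=[2-2|\alpha|,2+2|\alpha|]$ and $I_2=[-2\gamma,2\gamma]$. One ray can be detached by a finite rank perturbation, so $\sigma(H)$ contains $I_1\cup I_2=[-2\gamma,2+2|\alpha|]$. Since $\|H\|\leqslant2+2|\alpha|$, the rest of the spectrum lies in $(-\infty,-2\gamma)$.

\subsection{Eigenvalues in $I_1\cup I_2$.}
Let $H\psi=\lambda\psi$. If $\lambda\in I_1$, the recurrence for $f_k$ has no nonzero square summable solution, so $f_k=0$ for all $k\geqslant0$. Then $(\alpha+S_1)h_0=0$. Since $1^\infty\notin[x]$, the isometry $S_1$ is a sum of unilateral shifts, and so $h_0=0$. If $\alpha\neq-1$, then \eqref{EqComp} gives $\psi=0$. If $\alpha=-1$, the remaining equations are $\lambda h_k=0$ for $k\geqslant1$. They give exactly the eigenvalue $0$, with infinite multiplicity.

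If $\lambda\in I_2\setminus I_1$, then $\gamma>0$, and in the same way $h_k=0$ for all $k\geqslant0$. Square summability makes $f_1$ a scalar multiple of $f_0$. Hence $(S_0+S_0^*)f_0$ is a multiple of $f_0$. The isometry $S_0$ is a sum of unilateral shifts, apart from the fixed vector $\delta_{0^\infty}$ when $x$ is dyadic. So $f_0$ is supported on $\{0^\infty\}$, and $S_1^*f_0=0$. Now $(\alpha+S_1^*)f_0=0$ gives $f_0=0$, and $\psi=0$.

\subsection{The half-line $\lambda<-2\gamma$.}
Here we can eliminate all components except $f_0$. The Schur complement of $\lambda-H$ is
$$\Theta(\lambda)=Q-S_0-S_0^*-P^{-1}(\alpha+S_1)(\alpha+S_1^*).$$
It is invertible, or injective, exactly when $\lambda-H$ is. We have $P<-\gamma$ and $P\Theta=c-R$, where
$$c=PQ-\alpha^2,\qquad R=S_1S_1^*+P(S_0+S_0^*)+\alpha(S_1+S_1^*).$$
Let $\varphi(d)$ be the left side of \eqref{EqCubic}. For $d\in\CC\setminus\{0,1\}$ put $\zeta_0=P/d$, $\zeta_1=\alpha/(d-1)$, $Z=\zeta_0S_0+\zeta_1S_1$ and $\widetilde Z=\zeta_0S_0^*+\zeta_1S_1^*$. Multiplying out gives
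\begin{equation}\label{EqFactor}
\varphi(d)-R=(1-\widetilde Z)(d-S_1S_1^*)(1-Z).
\end{equation}
The middle factor is invertible, $\|Z\|^2=\|\widetilde Z\|^2=|\zeta_0|^2+|\zeta_1|^2$, and $\varphi'(d)=1-\zeta_0^2-\zeta_1^2$.

The function $\varphi$ is strictly concave on $(-\infty,0)$ with a maximum $c_-<0$. It is strictly convex on $(1,\infty)$ with a minimum $c_+>0$. On $(0,1)$ we have $\varphi'<0$, because $|P|+|\alpha|>1$, and $\varphi$ takes every real value once. For real $t$ consider the equation $\varphi(d)=t$.

{\bf Case 1:} $t\notin[c_-,c_+]$. There are three distinct real roots, and one of them has $\varphi'(d)>0$. For this root $\|Z\|<1$, so $t-R$ is invertible.

{\bf Case 2:} $t\in[c_-,c_+]$. There is a double root or a nonreal root $d$. From $\varphi'(d)=0$, respectively $\im\varphi(d)=0$, we get $|\zeta_0|^2+|\zeta_1|^2=1$. Then $Z$ is a nonunitary isometry, so $1$ is an approximate eigenvalue of $Z$. By \eqref{EqFactor}, $t-R$ is not invertible.

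In this case $t-R$ is still injective. Both $\zeta_i$ are nonzero, so both have modulus less than $1$. If $Zu=u$, then $u(iy)=\zeta_iu(y)$, and taking the supremum of $|u|$ gives $u=0$. The contraction $\widetilde Z$ has the same fixed vectors as its adjoint, to which the same argument applies.

Thus $\sigma(R)=[c_-,c_+]$, the operator $H$ has no eigenvalues below $-2\gamma$, and $\sigma(H)\cap(-\infty,-2\gamma)=\Sigma'$.

\subsection{The number of bands.}
The spectrum of $\Theta(\lambda)$ is the nondegenerate interval $[\theta_-,\theta_+]$, where $\theta_\pm=(c-c_\pm)/P$. Since $Q'\geqslant1$ and $-1/P$ is increasing, we have $\Theta'\geqslant1$. So $\theta_\pm$ are continuous, strictly increasing, and tend to $-\infty$ as $\lambda\to-\infty$. Also $\Sigma'=\{\lambda<-2\gamma:\theta_-\leqslant0\leqslant\theta_+\}$.

If $\theta_->0$ somewhere on the half-line, then $\Sigma'$ is a nondegenerate compact interval and there are two bands. Otherwise $\Sigma'$ is empty or adjacent to $I_1\cup I_2$, and there is one band. The inequality $\theta_->0$ means $c<c_-$. Substituting $d=-e$, we rewrite it as
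\begin{equation}\label{EqGap}
\Xi(e):=PQ+e+\frac{P^2}{e}-\frac{\alpha^2e}{1+e}<0\quad\text{for some }e>0.
\end{equation}
When $\gamma>0$, by monotonicity and continuity it suffices to test \eqref{EqGap} at $\lambda=-2\gamma$, where $P=-\gamma$.
\begin{itemize}
\item If $\alpha>0$, then $\|H\|\leqslant2\gamma$, so there is one band.
\item If $\alpha<-1$, then $|\alpha|=1+\gamma$ and $Q=1-\gamma$. We find $\Xi(\gamma)=0$ and $\Xi'(\gamma)=-1$, so \eqref{EqGap} holds.
\item If $\alpha=-1$, then $P=\lambda$, and $Q\to1$ as $\lambda\to0^-$. Hence $\Xi(|\lambda|^{2/3})=\lambda Q+O(|\lambda|^{4/3})$ is negative for small $|\lambda|$, so \eqref{EqGap} holds.
\item If $-1<\alpha<0$, write $\gamma=r^2$ with $0<r<1$. Then $Q=1-r^2-2r$, and for $e=ru$
$$e(1+e)\,\Xi(e)=r^3(u+1)\big(u^2-(1-r-2r^2)u+r\big).$$
This is negative for some $u>0$ exactly when $1-r-2r^2>2\sqrt r$, that is, when $\gamma<\gamma_0$.
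\end{itemize}
So there are two bands precisely when $\alpha<\gamma_0-1$.\qed

\end{document}
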